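\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\wF}{\widehat{\mathscr{F}}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\te}{\widetilde{\eta}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}
\title[Congruences for Nemoto's $p$-adic hypergeometric function]{A short proof of the congruence relations for Nemoto's $p$-adic hypergeometric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dwork-type congruences for Nemoto's $p$-adic hypergeometric function. It uses only the basic properties of the $p$-adic Gamma function, and does not depend on Dwork's congruence theorem. We also shorten the proof of Nemoto's formula for the syntomic regulator of the Hesse cubic curves. The induction behind the congruences proves, in addition, the transformation formula conjectured by Nemoto.
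\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be an odd prime, $W=W(\overline{\mathbb{F}}_p)$ the Witt ring, $\Fr$ its Frobenius and $K$ its field of fractions. For $c\in 1+pW$, extend $\Fr$ to an endomorphism $\sigma$ of $W[[t]]$ by $\sigma(t)=ct^p$. We write
$$F_{a_1,a_2;b}(t)=\sum_{k\ge0}\frac{(a_1)_k(a_2)_k}{(b)_k\,k!}t^k,\qquad (z)_k=z(z+1)\cdots(z+k-1),$$
and $[f]_{<m}$ for the part of degree less than $m$ of a power series $f$. Expand $z\in\Z_p$ as $z=-\sum_{i\ge0}[z]_ip^i$ with $0\le [z]_i<p$. Its {\it Dwork prime} is $z'=(z+[z]_0)/p$, and $z^{(i)}$ is the $i$th iterate. We call $a\in\Z_p$ {\it admissible} if
$$0<[a]_i\le (p-1)/2\qquad\text{for all } i\ge0.$$

Dwork \cite{Dw,Dw2} continued certain ratios of hypergeometric series analytically by comparing them with ratios of truncations. Congruences of the same kind hold for the functions of Asakura \cite{As}, Wang \cite{Wang} and Nemoto \cite{N2}, which originate in the study of syntomic regulators. Recently Nemoto \cite{Ne} added the following function to this list. For admissible $a$, put $l=[a]_0$ and $\e=(-1)^l\Gamma_p(2a)/\Gamma_p(a)^2$, where $\Gamma_p$ is Morita's Gamma function, and set
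\begin{align*}
\wG^{(\sigma)}_{a,a;2a}(t)&=t^{-a}\int_0^t\left(t^aF_{a,a;2a}(t)-\e\,[t^{a'}F_{a',a';(2a)'}(t)]^{\sigma}\right)\frac{dt}{t},\\
\wF^{(\sigma)}_{a,a;2a}(t)&=\wG^{(\sigma)}_{a,a;2a}(t)/F_{a,a;2a}(t).
\end{align*}
The conventions are $(t^z)^\sigma=c^zt^{pz}$ and $\int_0^tt^z\,dt/t=t^z/z$. Our main purpose is a short proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{Ne}}]\label{main:1}
Let $a$ be admissible. Then $F_{a,a;2a}(t)$ and $\wG^{(\sigma)}_{a,a;2a}(t)$ lie in $W[[t]]$, and for every $n\ge1$,
$$\wF^{(\sigma)}_{a,a;2a}(t)\equiv\frac{[\wG^{(\sigma)}_{a,a;2a}(t)]_{<p^n}}{[F_{a,a;2a}(t)]_{<p^n}}\pmod{p^nW[[t]]}.$$
\end{thm}

In \cite{Ne} the parameter $a$ is also assumed to be rational, which we do not need.

Let $A_k$, $A^{(1)}_k$ and $B_k$ be the coefficients of $F_{a,a;2a}$, $F_{a',a';(2a)'}$ and $\wG^{(\sigma)}_{a,a;2a}$. The proof in \cite{Ne}, the only earlier one that we know, has two parts. The first shows that $B_k/A_k$ modulo $p^n$ depends only on $k$ modulo $p^n$. It occupies \cite[Lemmas 5.1--5.5]{Ne}, and involves a reduction to $c=1$, estimates with the $p$-adic digamma function, and several cases according to valuations. The second part rests on a congruence for sums over residue classes \cite[Lemma 4.8]{N2}, which is deduced from Dwork's theorem \cite[Theorem 1.1]{Dw2} by the method of \cite[Lemma 3.12]{As}.

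We keep the idea of studying $B_k/A_k$, which is Asakura's \cite[Lemma 3.9]{As}, and replace both arguments. The first becomes one application of Newton's interpolation formula in the variable $a+k$ (Lemma \ref{weight}). The second becomes a direct induction on $n$ (Proposition \ref{key}): we allow any antisymmetric Lipschitz function in place of $B_k/A_k-B_m/A_m$, and summing over the last digits of $k$ and $m$ then gives $p$ times functions of the same kind. An obstacle to such an induction is that $A_k/A^{(1)}_{\lfloor k/p\rfloor}$ need not be integral (cf.\ \cite[Section 1]{N2}). It disappears when the last digit is taken from $\{l-p+1,\dots,l\}$ (Lemma \ref{digit}).

Descent along Dwork primes and cancellation by antisymmetry already occur in Dwork's proof of his theorem (\cite{Dw,Dw2}; see also \cite{DRR}). Our inductive step may also be seen as an elementary form of the contraction property of the Cartier operator, which Beukers and Vlasenko \cite{BV} use to prove Dwork's congruences.

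The second result of \cite{Ne} concerns the Hesse cubic curve $X_t$, the projective closure of $x^3+y^3+1=3txy$. Let $\xi_t=6\{x,y\}$ and $\omega_t=dy/(x^2-ty)$. Denote by $Q$ the cup product on $H^1_{\rm dR}$, by $e^{\rm unit}_t$ the unit root vector \eqref{unit}, and by
$$r_{\rm syn}\colon K_2(X_{\alpha,K})^{(2)}\otimes\Q\to H^1_{\rm dR}(X_{\alpha,K}/K)$$
the syntomic regulator of a fiber with good reduction.

\begin{thm}[{\cite[Theorem 1.2]{Ne}}]\label{main:2}
Let $p\equiv1\pmod 3$. Let $\alpha\in W^\times$ be such that $1-\alpha^3$ and $[F_{\frac13,\frac13;\frac23}]_{<p}(\alpha^3)$ are units, and put $\tau_\alpha(t)=\Fr(\alpha^3)\alpha^{-3p}t^p$. Then
$$Q(r_{\rm syn}(\xi_\alpha),e^{\rm unit}_\alpha)=-2\alpha\,\wF^{(\tau_\alpha)}_{\frac13,\frac13;\frac23}(\alpha^3)\,Q(\omega_\alpha,e^{\rm unit}_\alpha).$$
\end{thm}

As in \cite{Ne}, we solve the differential equation supplied by Asakura and Miyatani \cite{AM}. The difference lies in the constant of integration. Nemoto determines it by combining Theorem \ref{main:1} with a proof that $1/F_{a,a;2a}$ is not a convergent function \cite[Lemma 6.6]{Ne}. We read it off from the Steinberg relation on the fiber $t=0$.

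Finally, our induction settles \cite[Conjecture 1.3]{Ne}. Let $\mathscr{F}^{(\sigma)}_{a,1-a;1}$ be Asakura's function of logarithmic type, recalled in Section \ref{transform}. If $a^{(d)}=a$ for some $d\ge1$, put
$$h_a=\prod_{i=0}^{d-1}[F_{a^{(i)},1-a^{(i)};1}]_{<p},\qquad \widehat h_a=\prod_{i=0}^{d-1}[F_{a^{(i)},a^{(i)};2a^{(i)}}]_{<p}.$$
We write $W\langle\cdots\rangle$ for the $p$-adic completion of $W[\cdots]$.

\begin{thm}\label{main:3}
Let $a$ be admissible with $a^{(d)}=a$, and let $\widehat\sigma(t)=c^{-1}t^p$. Then
$$\mathscr{F}^{(\sigma)}_{a,1-a;1}(t)=-\wF^{(\widehat\sigma)}_{a,a;2a}(t^{-1})\qquad\text{in } W\langle t,t^{-1},h_a(t)^{-1}\rangle.$$
\end{thm}

This was known modulo $p$ and for $a=1/3$ \cite[Theorems 7.4 and 7.5]{Ne}, and for $a=1/2$ \cite[Theorem 4.14]{Wang}.

Section \ref{gamma} fixes notation, and Section \ref{proof} contains the whole proof of Theorem \ref{main:1}. Theorems \ref{main:2} and \ref{main:3} are proved in Sections \ref{regulator} and \ref{transform}, which are independent of each other.

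\section{The $p$-adic Gamma function}\label{gamma}
We call a $W$-valued function $f$ on a subset of $\Z_p$ or $\Z_p^2$ {\it Lipschitz} if $x\equiv y\pmod{p^m}$ implies $f(x)\equiv f(y)\pmod{p^m}$ for all $m\ge1$. This can be checked on each residue class modulo $p$ separately. Sums and products of Lipschitz functions are Lipschitz, and so is the reciprocal of one with values in $W^\times$.

Morita's function $\Gamma_p\colon\Z_p\to\Z_p^\times$ is Lipschitz, and satisfies $\Gamma_p(0)=1$ and
\begin{equation}\label{functional}
\frac{\Gamma_p(z+1)}{\Gamma_p(z)}=\begin{cases}-z&(p\nmid z),\\-1&(p\mid z),\end{cases}
\qquad \Gamma_p(z)\Gamma_p(1-z)=-(-1)^{[z]_0}
\end{equation}
(see \cite[Section IV.2]{Koblitz}). If $k=q+pj$ with $j\ge0$ and $0\le q\le[z]_0$, then the factors of $(z)_k$ divisible by $p$ are $pz',p(z'+1),\dots,p(z'+j-1)$. This gives the standard formula
\begin{equation}\label{pochhammer}
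(z)_k=(-1)^k\,p^j\,(z')_j\,\frac{\Gamma_p(z+k)}{\Gamma_p(z)}.
\end{equation}

From now on $a$ is admissible. Then so is $a'$, and $[2a]_i=2[a]_i$ for all $i$. In particular $(2a)'=2a'$, and neither $a$ nor $2a$ lies in $\Z_{\le0}$. For $x\in p\Z_p$ and $0\le r<p$, put
\begin{equation}\label{Ru}
R(x)=\frac{\Gamma_p(a+x)\Gamma_p(1-a+x)}{\Gamma_p(a)\Gamma_p(1-a)\Gamma_p(x)^2},\qquad
u(x-r)=\frac{(a-x)_r(1-a-x)_r}{R(x)\,(1-x)_r^2}.
\end{equation}
Every element of $\Z_p$ is uniquely of the form $x-r$, and the denominators are units. Hence $u\colon\Z_p\to\Z_p$ is a Lipschitz function.

\section{Proof of Theorem \ref{main:1}}\label{proof}
\subsection{Preliminary lemmas}
We set $A_k=0$ for $k<0$.

\begin{lem}\label{digit}
For $j\ge0$ and $0\le r<p$,
\begin{equation}\label{Adigit}
A_{l+pj-r}=\e\,u\bigl(p(a'+j)-r\bigr)\,A^{(1)}_j.
\end{equation}
Moreover, every $A_k$ lies in $\Z_p$, and $p^n\mid A_k$ if $n\ge1$ and $p^n-p+l<k<p^n$.
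\end{lem}

\begin{proof}
Put $x=a+l+pj=p(a'+j)$. Formula \eqref{pochhammer} applies with $q=l$ to $z=a,2a,1$, for which $[z]_0=l,2l,p-1$. Together with \eqref{functional} it gives
$$\frac{A_{l+pj}}{A^{(1)}_j}=\frac{\Gamma_p(2a)\Gamma_p(1)}{\Gamma_p(a)^2}\cdot\frac{\Gamma_p(x)^2}{\Gamma_p(a+x)\Gamma_p(1-a+x)}=\frac{\e}{R(x)}.$$
This is the case $r=0$. The relation $(a+k-1)^2A_{k-1}=k(2a+k-1)A_k$ holds for all $k\in\Z$. For $k=l+pj-r$ it reads
$$(1-x+r)^2A_{k-1}=(a-x+r)(1-a-x+r)A_k,$$
so \eqref{Adigit} follows by induction on $r$.

If $k=l+pj-r\ge1$, then $j<k$ because $l\ge1$. Since $A_0=1$, induction on $k$, for all admissible $a$ at once, shows that $A_k\in\Z_p$. If $p^n-p+l<k<p^n$, then $j=p^{n-1}$ and $r>l$, so $(a-x)_r$ contains the factor $a-x+l=-p^n$.
\end{proof}

Put $R_c(x)=c^{x/p}R(x)$ and
$$\beta_c(x)=\begin{cases}1/x&(x\in\Z_p^\times),\\ (1-R_c(x))/x&(x\in p\Z_p\setminus\{0\}).\end{cases}$$
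By the definition of $\wG^{(\sigma)}_{a,a;2a}$, the number $(a+k)B_k$ equals $A_k-\e\,c^{a'+j}A^{(1)}_j$ if $k=l+pj$, and $A_k$ if $k\not\equiv l\pmod p$. The case $r=0$ of \eqref{Adigit} therefore says that
\begin{equation}\label{BA}
B_k=\beta_c(a+k)A_k\qquad(k\ge0).
\end{equation}

\begin{lem}\label{weight}
The function $\beta_c$ extends to a Lipschitz function $\Z_p\to W$.
\end{lem}

\begin{proof}
Only the class $p\Z_p$ needs an argument. For $z\in\Z_p$ and $x\in p\Z_p$,
$$\frac{\Gamma_p(z+x+p)}{\Gamma_p(z+x)}=-\prod_{0\le i<p,\ p\nmid z+i}(x+z+i).$$
Whatever $z$ is, this polynomial in $x$ is congruent to $1-x^{p-1}$ modulo $p\Z_p[x]$. Hence $R_c(x+p)=\rho(x)R_c(x)$ with $\rho\in1+pW[[x]]$. Write $\Delta f(x)=f(x+p)-f(x)$. For $H\in W[[x]]$, viewed as a function on $p\Z_p$, we get
$$\Delta(R_cH)=R_c\cdot\bigl(\rho(x)H(x+p)-H(x)\bigr)\in R_c\cdot pW[[x]].$$
As $R_c(0)=1$, it follows that $(\Delta^mR_c)(0)=p^mw_m$ with $w_m\in W$. Newton's formula
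$$R_c(py)=1+\sum_{m\ge1}p^mw_m\binom ym$$
holds for $y\in\Z_{\ge0}$, and by continuity for $y\in\Z_p$. Thus
$$\beta_c(py)=-w_1-\sum_{m\ge2}w_m\frac{p^{m-1}}{m!}(y-1)\cdots(y-m+1).$$
Since $\operatorname{ord}_p(m!)\le(m-1)/2$, the numbers $p^{m-1}/m!$ with $m\ge2$ lie in $p\Z_p$ and tend to $0$. So $\beta_c(py)=-w_1+pg(y)$ with $g$ Lipschitz on $\Z_p$, which proves the lemma.
\end{proof}

\subsection{The induction}
\begin{prop}\label{key}
Let $a$ be admissible, and let $\phi\colon\Z_p^2\to W$ be Lipschitz with $\phi(y,x)=-\phi(x,y)$. Then for every $n\ge0$,
$$S_n(a,\phi;t):=\sum_{k\ge0}\ \sum_{0\le m<p^n}\phi(a+k,a+m)A_kA_mt^{k+m}\in p^nW[[t]].$$
\end{prop}

\begin{proof}
We use induction on $n$, for all $a$ and $\phi$ at once. The case $n=0$ holds because $A_k\in\Z_p$. Let $n\ge1$. For $0\le e\le2p-2$, put
\begin{equation}\label{phie}
\phi_e(x,y)=\frac1p\sum_{\substack{0\le r,s<p\\ r+s=e}}\phi(px-r,py-s)\,u(px-r)\,u(py-s).
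\end{equation}
Interchanging $r$ and $s$ shows that the sum is antisymmetric in $(x,y)$, so it vanishes at $(0,0)$. It is also a Lipschitz function of $(px,py)$. Hence $\phi_e$ is again $W$-valued, Lipschitz and antisymmetric.

In $S_n(a,\phi;t)$, substitute
$$k=l+pi-r,\quad m=l+pj-s\qquad(i\ge0,\quad 0\le j<p^{n-1},\quad 0\le r,s<p).$$
This adds some terms with a negative index, which are zero. It omits the terms with $p^n-p+l<m<p^n$, which are divisible by $p^n$ by Lemma \ref{digit}. So \eqref{Adigit} gives, coefficientwise,
$$S_n(a,\phi;t)\equiv p\,\e^2\sum_{e=0}^{2p-2}t^{2l-e}\,S_{n-1}(a',\phi_e;t^p)\pmod{p^n}.$$
The right-hand side is divisible by $p^n$ by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:1}]
Write $F=F_{a,a;2a}$ and $\wG=\wG^{(\sigma)}_{a,a;2a}$. Both lie in $W[[t]]$ by \eqref{BA} and the two lemmas. By Lemma \ref{weight} we may take $\phi(x,y)=\beta_c(x)-\beta_c(y)$ in Proposition \ref{key}, and then \eqref{BA} gives
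$$\wG\cdot[F]_{<p^n}-F\cdot[\wG]_{<p^n}=S_n(a,\phi;t)\in p^nW[[t]].$$
Now divide by $F\cdot[F]_{<p^n}$, which is a unit of $W[[t]]$.
\end{proof}

\subsection{Special values}
The following consequence gives a meaning to the special values in Theorem \ref{main:2}. If $h\in W[t]$ and $h(0)=1$, then $(W/p^n)[t,h^{-1}]$ embeds in $(W/p^n)[[t]]$. We therefore regard $W\langle t,h^{-1}\rangle$ as a subring of $W[[t]]$.

\begin{cor}\label{convergent}
Suppose that $a^{(d)}=a$, and let $F=F_{a,a;2a}$. Then every $[F]_{<p^n}$ is a unit of $W\langle t,\widehat h_a^{-1}\rangle$, and this ring contains $\wF^{(\sigma)}_{a,a;2a}$ and $F^{-1}dF/dt$.
\end{cor}

\begin{proof}
Lemma \ref{digit}, read modulo $p$, gives for $n\ge1$
\begin{equation}\label{modp}
[F]_{<p^n}(t)\equiv\Bigl(\e\sum_{r=0}^{p-1}u(-r)t^{l-r}\Bigr)\cdot[F_{a',a';2a'}]_{<p^{n-1}}(t^p)\pmod p.
\end{equation}
By the case $n=1$, the first factor is congruent to $[F]_{<p}$. Hence $[F]_{<p^n}\equiv\prod_{i<n}([F_{a^{(i)},a^{(i)};2a^{(i)}}]_{<p})^{p^i}$ modulo $p$, which proves the first assertion. The assertion on $\wF^{(\sigma)}_{a,a;2a}$ now follows from Theorem \ref{main:1}. Finally, Proposition \ref{key} with $\phi(x,y)=x-y$ shows that $F$ and $[F]_{<p^n}$ have the same logarithmic derivative modulo $p^n$.
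\end{proof}

\section{Syntomic regulator of the Hesse family}\label{regulator}
Let $p\equiv1\pmod3$ and $a=1/3$. All digits $[a]_i$ equal the even number $(p-1)/3$. So $a$ is admissible, $a'=a$ and $\e=\Gamma_p(\frac23)/\Gamma_p(\frac13)^2$.

\subsection{Geometric input}
Let $X$ be the Hesse family over $S=\operatorname{Spec}W[t,(1-t^3)^{-1}]$. Put $\mathscr{O}^\dagger=K\otimes W[t,(1-t^3)^{-1}]^\dagger$, where $\dagger$ denotes weak completion. The module $\mathscr{H}=H^1_{\rm dR}(X_K/S_K)\otimes\mathscr{O}^\dagger$ carries the Gauss--Manin connection $\nabla$ and a $\sigma$-linear Frobenius $\Phi$ commuting with it. We use the same three published results as \cite{Ne}, with the same normalizations.

\smallskip
(A) \cite[Corollary 2.5]{N}. The classes $\omega_t$ and $\eta_t=xy\,\omega_t$ form a basis of $\mathscr{H}$, and $D=\nabla_{d/dt}$ satisfies
$$(1-t^3)D\omega_t=t^2\omega_t-\eta_t,\qquad(1-t^3)D\eta_t=t\omega_t-t^2\eta_t.$$

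(B) \cite[Proposition 1.4 and Theorem 1.7]{Coleman}. On the Fermat cubic $X_0$, one has $\Phi\eta_0\in K\eta_0$ and $\Phi\omega_0=p\,\e\,\omega_0$.

\smallskip
(C) \cite[Proposition 4.3 and Theorem 4.4]{AM}. Let $U\subset X$ be the complement of the nine disjoint sections on which $x$ or $y$ has a zero or a pole. A symbol $\xi\in K_2^M(\mathscr{O}(U))$ with trivial tame symbols defines an extension of $\mathscr{O}_S$ by $H^1(X/S)(2)$ as filtered $F$-isocrystals. The lifting $e_\xi\in\operatorname{Fil}^0$ of $1$ satisfies $\nabla e_\xi=-d\log\xi$. If $\Phi_\sigma$ is the Frobenius of the extension, then $v=e_\xi-\Phi_\sigma e_\xi\in\mathscr{H}$ therefore satisfies
$$\nabla v=-(1-p^{-2}\Phi)(d\log\xi).$$
At each point $\alpha\in S(W)$ compatible with $\sigma$, that is, with $c\alpha^p=\Fr(\alpha)$, one has $v(\alpha)=r_{\rm syn}(\xi|_{X_\alpha})$.

\smallskip
We take $\xi=6\{x,y\}$, which is allowed because the tame symbols of $\{x,y\}$ are sixth roots of unity. The relation $(x^2-ty)dx+(y^2-tx)dy=xy\,dt$ gives $d\log\xi=6\,dt\wedge\omega_t$.

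\subsection{Proof of Theorem \ref{main:2}}
Put $f(t)=F_{\frac13,\frac13;\frac23}(t^3)$, and let a dot denote $d/dt$. The unit root vector of \cite[Theorem 6.4]{Ne} is
\begin{equation}\label{unit}
e^{\rm unit}_t=\eta_t+\lambda(t)\omega_t,\qquad\lambda=(1-t^3)\dot f/f-t^2.
\end{equation}
We first prove the formula for the whole family, after expansion at $t=0$.

\begin{thm}[{\cite[Theorem 6.5]{Ne}}]\label{family}
Let $\tau(t)=c^3t^p$. In $\mathscr{H}\otimes K[[t]]$,
$$v\equiv-2t\,\wF^{(\tau)}_{\frac13,\frac13;\frac23}(t^3)\,\omega_t\pmod{K[[t]]\,e^{\rm unit}_t}.$$
\end{thm}

\begin{proof}
The operator $D(1-t^3)D-t$ annihilates $\omega_t$ by (A), and $f$ by the recurrence for $A_k$. Hence the Wronskian
$$\te=(1-t^3)(\dot f\omega_t-fD\omega_t)=fe^{\rm unit}_t$$
is horizontal. The class of $\tw=\omega_t/f$ is a horizontal basis of the quotient by $K[[t]]\te$, since $D\tw=-\te/((1-t^3)f^2)$. The values of $\te$ and $\tw$ at $t=0$ are $\eta_0$ and $\omega_0$. A horizontal section over $K[[t]]$ is determined by its value at $0$. So (B) gives first $\Phi\te\in K\te$, and then $\Phi\tw=p\,\e\,\tw$ in the quotient.

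Write $v=E(t)\tw$ in the quotient. Since $d\log\xi=6tf\,\frac{dt}{t}\otimes\tw$ and $(dt/t)^\sigma=p\,dt/t$, the equation in (C) becomes
$$t\dot E=-6\bigl(tf-\e\,(tf)^\sigma\bigr).$$
By the definition of $\wG$, the series $-2t\,\wG^{(\tau)}_{\frac13,\frac13;\frac23}(t^3)$ is the solution vanishing at $0$. It remains to see that $E(0)=0$. On $X_0$ we have $(-x^3)+(-y^3)=1$, so the Steinberg relation gives
$$6\xi_0=\{x^6,y^6\}=4\{-x^3,-y^3\}=0.$$
The point $0$ is compatible with $\sigma$, so $v(0)=r_{\rm syn}(\xi_0)=0$ by (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
Take $c=\Fr(\alpha)\alpha^{-p}$, so that $\tau=\tau_\alpha$, and write $v=v_1\omega_t+v_2\eta_t$ with $v_1,v_2\in\mathscr{O}^\dagger$. Theorem \ref{family} says that
$$v_1-\lambda v_2=-2t\,\wF^{(\tau_\alpha)}_{\frac13,\frac13;\frac23}(t^3).$$
By Corollary \ref{convergent}, all terms lie in the subring $K\otimes W\langle t,((1-t^3)\widehat h_{1/3}(t^3))^{-1}\rangle$ of $K[[t]]$, so we may evaluate at $t=\alpha$. By (C),
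$$r_{\rm syn}(\xi_\alpha)=(v_1-\lambda v_2)(\alpha)\,\omega_\alpha+v_2(\alpha)\,e^{\rm unit}_\alpha.$$
Pairing with $e^{\rm unit}_\alpha$ gives the result, because $Q$ is alternating.
\end{proof}

\section{Transformation formula}\label{transform}
\subsection{Asakura's function}
Note that $(1-a)'=1-a'$. Let $C_k$ and $C^{(1)}_k$ be the coefficients of $F_{a,1-a;1}$ and $F_{a',1-a';1}$. They lie in $\Z_p$, being products of binomial coefficients. Let $\widetilde\psi_p$ be the continuous function on $\Z_p$ whose value at a positive integer $z$ is $\sum_{0<i<z,\,p\nmid i}1/i$ (see \cite[Section 2.2]{As}). Asakura's function \cite[Definition 3.1]{As} is $\mathscr{F}^{(\sigma)}_{a,1-a;1}=G/F_{a,1-a;1}$, where
$$G(t)=\widetilde\psi_p(a)+\widetilde\psi_p(1-a)-\frac{\log c}{p}+\int_0^t\bigl(F_{a,1-a;1}(t)-F_{a',1-a';1}(t)^\sigma\bigr)\frac{dt}{t}.$$
These series are governed by the functions $u$ and $\beta$ that we have already used. The second formula below is an analogue of a reflection identity of Wang \cite[Section 4]{Wang2} for the parameters $(a,\dots,a;1,\dots,1)$.

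\begin{lem}\label{mirror}
For $i\ge0$ and $0\le r<p$, we have $C_{pi+r}=u(-pi-r)\,C^{(1)}_i$. Moreover,
$$G(t)=-\sum_{k\ge0}\beta_{1/c}(-k)\,C_kt^k.$$
\end{lem}

\begin{proof}
By \eqref{functional}, $R(x)R(-x)=1$. Formula \eqref{pochhammer} with $q=0$ gives
$$C_{pi}/C^{(1)}_i=R(pi)=1/R(-pi).$$
Multiplying by $C_{pi+r}/C_{pi}=(a+pi)_r(1-a+pi)_r/(1+pi)_r^2$ proves the first formula.

For $k\ge1$, the coefficient of $t^k$ in $G$ is thus $C_k(1-c^{k/p}R(-k))/k$ if $p\mid k$, and $C_k/k$ otherwise. In both cases it equals $-\beta_{1/c}(-k)C_k$. For the constant term, let $x\in p\Z_p$ and $z\in\Z_{>0}$. Then
$$\frac{\Gamma_p(z+x)}{\Gamma_p(z)\Gamma_p(x)}=\prod_{0<i<z,\ p\nmid i}\Bigl(1+\frac xi\Bigr)\equiv1+x\,\widetilde\psi_p(z)\pmod{x^2\Z_p}.$$
By continuity the outer terms are congruent for all $z\in\Z_p$. Taking $z=a$ and $z=1-a$, we find
\[
-\beta_{1/c}(0)=\lim_{x\to0}\frac{c^{-x/p}R(x)-1}{x}=\widetilde\psi_p(a)+\widetilde\psi_p(1-a)-\frac{\log c}{p}.\qedhere
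\]
\end{proof}

\subsection{Proof of Theorem \ref{main:3}}
Write $F=F_{a,a;2a}$ and $\wG=\wG^{(\widehat\sigma)}_{a,a;2a}$. Since $u(-r)=C_r$ for $0\le r<p$, the case $n=1$ of \eqref{modp} reads
$$[F]_{<p}(t^{-1})\equiv\e\,t^{-l}\,[F_{a,1-a;1}]_{<p}(t)\pmod p.$$
The same holds for each $a^{(i)}$. Hence $t\mapsto t^{-1}$ defines an isomorphism from $W\langle t,t^{-1},\widehat h_a^{-1}\rangle$ to $W\langle t,t^{-1},h_a^{-1}\rangle$. As in \cite{Ne}, the right-hand side of Theorem \ref{main:3} is defined through this isomorphism.

For an antisymmetric Lipschitz function $\phi$, consider the Laurent series
$$T_n(a,\phi;t)=\sum_{k\ge0}\ \sum_{0\le m<p^n}\phi(-k,a+m)\,C_kA_mt^{k-m}\in W((t)).$$
For $n\ge1$, put $k=pi+r$, and substitute $m=l+pj-s$ as in the proof of Proposition \ref{key}. Lemmas \ref{digit} and \ref{mirror} give
$$T_n(a,\phi;t)\equiv p\,\e\sum_{e=0}^{2p-2}t^{e-l}\,T_{n-1}(a',\phi_e;t^p)\pmod{p^n},$$
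with the same functions $\phi_e$ as in \eqref{phie}. By induction, $T_n(a,\phi;t)\equiv0\pmod{p^n}$. For $\phi(x,y)=\beta_{1/c}(x)-\beta_{1/c}(y)$, this says by \eqref{BA} and Lemma \ref{mirror} that
$$G(t)\cdot[F]_{<p^n}(t^{-1})+F_{a,1-a;1}(t)\cdot[\wG]_{<p^n}(t^{-1})\equiv0\pmod{p^n}.$$
By Corollary \ref{convergent}, $[F]_{<p^n}(t^{-1})$ is a unit of the subring $(W/p^n)[t,t^{-1},h_a^{-1}]$ of $(W/p^n)((t))$. Hence in this subring
$$\mathscr{F}^{(\sigma)}_{a,1-a;1}(t)=-\frac{[\wG]_{<p^n}(t^{-1})}{[F]_{<p^n}(t^{-1})}=-\wF^{(\widehat\sigma)}_{a,a;2a}(t^{-1}),$$
where the second equality is Theorem \ref{main:1}. As $n$ is arbitrary, Theorem \ref{main:3} follows.\qed

\begin{thebibliography}{99}

\bibitem{As}
M. Asakura, {\it New $p$-adic hypergeometric functions and syntomic regulators}, J. Th\'eor. Nombres Bordeaux \textbf{35} (2023), no. 2, 393--451.

\bibitem{AM}
M. Asakura and K. Miyatani, {\it Milnor $K$-theory, $F$-isocrystals and syntomic regulators}, J. Inst. Math. Jussieu \textbf{23} (2024), no. 3, 1357--1415.

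\bibitem{BV}
F. Beukers and M. Vlasenko, {\it Dwork crystals I, II}, Int. Math. Res. Not. (2021); arXiv:1903.11155, arXiv:1907.10390.

\bibitem{Coleman}
R. F. Coleman, {\it On the Frobenius matrices of Fermat curves}, in: $p$-adic analysis (Trento, 1989), Lecture Notes in Math. \textbf{1454}, Springer, 1990, 173--193.

\bibitem{DRR}
E. Delaygue, T. Rivoal and J. Roques, {\it On Dwork's $p$-adic formal congruences theorem and hypergeometric mirror maps}, Mem. Amer. Math. Soc. \textbf{246} (2017); arXiv:1309.5902.

\bibitem{Dw}
B. Dwork, {\it $p$-adic cycles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{37} (1969), 27--115.

\bibitem{Dw2}
B. Dwork, {\it On $p$-adic differential equations IV}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), no. 3, 295--316.

\bibitem{Koblitz}
N. Koblitz, {\it $p$-adic numbers, $p$-adic analysis, and zeta-functions}, 2nd ed., Grad. Texts in Math. \textbf{58}, Springer, 1984.

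\bibitem{N}
Y. Nemoto, {\it Regulator of the Hesse cubic curves and hypergeometric functions}, Manuscripta Math. \textbf{175} (2024), no. 3--4, 813--840.

\bibitem{N2}
Y. Nemoto, {\it On special values of generalized $p$-adic hypergeometric functions of logarithmic type}, Ramanujan J. \textbf{70} (2026), no. 2, Paper No. 31.

\bibitem{Ne}
Y. Nemoto, {\it On the syntomic regulator of the Hesse cubic curves and $p$-adic hypergeometric functions}, arXiv:2609.10340.

\bibitem{Wang}
C.-H. Wang, {\it Congruence relations for $p$-adic hypergeometric functions $\widehat{\mathscr{F}}^{(\sigma)}_{a,\ldots,a}(t)$ and its transformation formula}, Manuscripta Math. \textbf{169} (2022), no. 3--4, 565--602.

\bibitem{Wang2}
C.-H. Wang, {\it On transformation formulas of $p$-adic hypergeometric functions}, arXiv:2104.14092.

\end{thebibliography}
\end{document}
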